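\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of nodal blow-up]{A short proof of the blow-up of nodal radial solutions in Moser--Trudinger critical equations in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grossi and Naimen determined the behavior, as $\e\searrow0$, of the least energy radial solutions with $k$ interior zeros of
\[
\begin{cases}
-\Delta u=\la ue^{u^2+|u|^{1+\e}}&\text{ in }B,\\
u=0&\text{ on }\partial B.
\end{cases}
\]
Each of the first $k$ nodal sets carries a Liouville bubble, while in the last one the solution tends to a least energy solution for $\e=0$. We give an elementary proof of this result. A single ODE estimate, made to the right of a local maximum, yields the energy of the bubbles, their profile, and compactness in the last nodal set.
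\vskip0.2cm
{\bf Keywords:} Nodal radial solutions, blow-up, Moser--Trudinger growth.

{\bf AMS Subject Classifications:} 35B44, 35B33, 35J61.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the limit $\e\searrow0$ for sign changing radial solutions of
\begin{equation}\label{P}
\begin{cases}
-\Delta u=f_\e(u)&\text{ in }B,\\
u=0&\text{ on }\partial B,
\end{cases}
\qquad f_\e(s)=\la se^{g_\e(s)},\quad g_\e(s)=s^2+|s|^{1+\e},
\end{equation}
where $B$ is the unit disc. The growth of $f_\e$ is critical for the Moser--Trudinger inequality \cite{M}. Positive solutions of such problems were found in \cite{A}, and their blow-up was analyzed in \cite{AS,AD}. For nodal radial solutions, Adimurthi and Yadava discovered that $\e=0$ separates existence from nonexistence.

To state these results, let $\la_1$ be the first Dirichlet eigenvalue of $-\Delta$ in $B$, and put
\[
\|u\|^2=\int_B|\nabla u|^2,\qquad F_\e(s)=\int_0^sf_\e(t)\,dt,\qquad I_\e(u)=\frac12\|u\|^2-\int_BF_\e(u).
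\]
Let $\N_\e$ be the set of nonzero radial $u\in H^1_0(B)$ with $\|u\|^2=\int_Buf_\e(u)$. Let $\N_{k,\e}$ be the set of radial $u\in H^1_0(B)$ for which there are radii $0=r_0<r_1<\dots<r_{k+1}=1$ such that, for each $i$, we have $(-1)^{i-1}u>0$ in $\{r_{i-1}<|x|<r_i\}$ and the restriction of $u$ to this set, extended by zero, lies in $\N_\e$.

\begin{theorem}[See \cite{A,AY1,AY2}]\label{known}
Let $0<\la<\la_1$.
\begin{enumerate}
\item[$i)$] The level $c_0=\inf_{\N_0}I_0$ is attained by a positive classical solution of \eqref{P} with $\e=0$. Any such function is called a least energy solution.
\item[$ii)$] For $0<\e<1$ and $k\ge1$, the infimum of $I_\e$ on $\N_{k,\e}$ is attained by a classical solution of \eqref{P}.
\item[$iii)$] There is $\la_{AY}>0$ such that, if $\la<\la_{AY}$, problem \eqref{P} with $\e=0$ has no sign changing radial solution.
\end{enumerate}
\end{theorem}

As in \cite{GN}, we fix $k\ge1$ and $0<\la<\min\{\la_1,\la_{AY}\}$, and let $u_\e$ be any solution given by $ii)$. Its nodal radii are
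\[
0=r_{0,\e}<r_{1,\e}<\dots<r_{k,\e}<r_{k+1,\e}=1 .
\]
The function $ru_\e'(r)$ is strictly monotone on each $[r_{i-1,\e},r_{i,\e}]$. Hence $|u_\e|$ attains its maximum $\mu_{i,\e}$ on that interval at a single point $M_{i,\e}$, and $M_{1,\e}=0$. We define $\de_{i,\e}>0$ and $z_{i,\e}$ by
\begin{equation}\label{scale}
2\mu_{i,\e}f_\e(\mu_{i,\e})\de_{i,\e}^2=1,\qquad
z_{i,\e}(s)=2\mu_{i,\e}\big(|u_\e(M_{i,\e}+\de_{i,\e}s)|-\mu_{i,\e}\big).
\end{equation}
We prove the following two theorems of Grossi and Naimen \cite[Theorems 1.2 and 1.3]{GN}.

\begin{theorem}[Global behavior]\label{global}
As $\e\to0$,
\begin{equation}\label{g1}
r_{i,\e}\to0\quad(i=1,\dots,k),\qquad I_\e(u_\e)\to c_0+2k\pi.
\end{equation}
Every sequence $\e\to0$ has a subsequence along which
\begin{equation}\label{g2}
u_\e\to(-1)^ku_0\ \text{ in }C^2_{\rm loc}(\overline B\setminus\{0\}),\qquad
\int_B|\nabla u_\e|^2\to\int_B|\nabla u_0|^2+4k\pi,
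\end{equation}
where $u_0$ is a least energy solution, so that $I_0(u_0)=c_0$. In particular, if $u_0$ is unique, then \eqref{g2} holds for the whole family.
\end{theorem}

\begin{theorem}[Local behavior]\label{local}
Let $i=1,\dots,k$. As $\e\to0$, we have $\mu_{i,\e}\to\infty$, $\de_{i,\e}\to0$, $M_{i,\e}/\de_{i,\e}\to0$, and
\[
z_{i,\e}(s)\to Z(s):=\log\frac1{(1+s^2/8)^2}\quad\text{ in }C^1_{\rm loc}([0,\infty))\cap C^2_{\rm loc}((0,\infty)).
\]
\end{theorem}

\begin{remark}
In \cite{GN} the function $u_0$ is called ``the'' solution for $\e=0$. The proof there (Proposition 5.1) extracts a subsequence and identifies its limit as a least energy solution, and Theorem \ref{global} makes this explicit. We do not prove uniqueness of $u_0$ for every $\la$. It is known for small $\la$ \cite{AKG}, and Remark \ref{unique} shows that it holds for all but countably many $\la$.
\end{remark}

\begin{remark}
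The scale \eqref{scale} is the one in Propositions 3.1 and 4.1 of \cite{GN}. In the statement of Theorem 1.3 there, the factor $\mu_{i,\e}^2$ is misprinted as $\mu_{i,\e}$, and $|u_\e|$ is meant in the negative nodal sets.
\end{remark}

Let us compare our argument with the earlier ones. The proof in \cite{GN} first computes the energy of each nodal set, by means of $\e$-dependent towers of test functions and a Palais--Smale compactness theorem. It then treats three regions separately. The ball is handled by the blow-up theorem of \cite{AD}, the annuli by a discussion of three possible limit domains and the singular Liouville solutions of \cite{GGP}, and the outer set by Lions' concentration-compactness lemma \cite{L}. Later, Naimen \cite{N} obtained a far more general classification of radial sequences with bounded energy, through an induction on the nodal sets and fine pointwise estimates. Related solutions on general domains are constructed in \cite{GMNP}.

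Here the blow-up is done before the energies are known, and only to the right of a maximum point, where no cases arise. The outcome (Proposition \ref{key}) is that any nodal set in which $|u_\e|$ becomes large has, in the limit, energy at least
\begin{equation}\label{idea}
\frac\pi2\Big(2+\sqrt{4+2m^2}\Big),\qquad m=\lim M_{i,\e}/\de_{i,\e}.
\end{equation}
This one inequality is used three times. It gives the lower bound $2\pi$ in each inner set. It gives an $L^\infty$ bound in the outer set, where less than $2\pi$ is available. Finally, it forces $m=0$, which identifies the profile. The matching upper bound comes from test functions that do not depend on $\e$. The proofs quote nothing beyond Theorem \ref{known}, which supplies the objects and the hypothesis of the two theorems.

Several ingredients are borrowed. The scaling \eqref{scale} goes back to \cite{AS,AD}. Moser functions and logarithmic cut-offs are used for upper bounds in \cite{A,GN}. The idea of excluding $m>0$ by the mass of the limit profile comes from \cite[Lemma 4.3]{GN}, and \eqref{eig} and \eqref{green} below have counterparts in \cite[Lemma 4.2, Remark 5.2]{GN}. The simplification lies in letting \eqref{idea} replace all the compactness and blow-up theorems listed above.

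Section \ref{s2} contains the upper bound and shows that the zeros tend to the origin. Section \ref{s3} proves \eqref{idea}, and Section \ref{s4} deals with the last nodal set. The theorems are deduced in Section \ref{s5}. Two elementary lemmas are collected in Appendix \ref{app}.

Throughout, $\e\le1/2$ and $B_R=\{|x|<R\}$. We write $u_{i,\e}\in\N_\e$ for the restriction of $u_\e$ to its $i$-th nodal set, extended by zero. Constants $C$ do not depend on $\e$.

\section{Energy estimates and the zeros of $u_\e$}\label{s2}
For a bounded, nonzero, radial $w\in H_0^1(B)$ we set $\Phi_\e(w)=I_\e(tw)$, where $t>0$ is the unique number with $tw\in\N_\e$; see Lemma \ref{nehari}.

\begin{lemma}\label{upper}
We have $c_0<2\pi$ and $\displaystyle\limsup_{\e\to0}I_\e(u_\e)\le c_0+2k\pi$.
\end{lemma}

\begin{proof}
For $0<R\le1$ consider the Moser function
\[
W_R(x)=\min\{L,\log^+(R/|x|)\},\qquad L=\frac2{\la R^2}.
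\]
It satisfies $\|W_R\|^2=2\pi L$ and equals $L$ on the disc of radius $Re^{-L}$. If $tW_R\in\N_0$, then
\[
2\pi L=\la\int_BW_R^2e^{g_0(tW_R)}\ge\la\pi R^2e^{-2L}L^2e^{t^2L^2}=2\pi L\,e^{L(t^2L-2)}.
\]
Thus $t^2L\le2$, and $\Phi_0(W_R)<\frac12\|tW_R\|^2\le2\pi$. In particular $c_0<2\pi$.

For $0<\rho<1$ let $\chi_\rho(x)=(1-\log|x|/\log\rho)^+$, which vanishes in $B$ exactly where $|x|\le\rho$. As $\rho\to0$ we have $\chi_\rho\nearrow1$ in $B\setminus\{0\}$ and $\int_B|\nabla\chi_\rho|^2=2\pi/|\log\rho|\to0$. So, for $w$ as above, $\chi_\rho w\to w$ in $H^1_0(B)$, and $\Phi_0(\chi_\rho w)\to\Phi_0(w)$ by Lemma \ref{nehari}.

Fix $\eta>0$ and a least energy solution $U$. We can now choose $1>\rho_k>\dots>\rho_1>0$, one after the other, so that the functions
\[
w_{k+1}=\chi_{\rho_k}U,\qquad w_i=\chi_{\rho_{i-1}}W_{\rho_i}\quad(i=k,\dots,2),\qquad w_1=W_{\rho_1}
\]
satisfy $\Phi_0(w_{k+1})<c_0+\eta$ and $\Phi_0(w_i)<2\pi$ for $i\le k$. They are positive exactly on consecutive nodal sets with radii $\rho_i$. Hence $\sum_i(-1)^{i-1}t_{i,\e}w_i\in\N_{k,\e}$ if $t_{i,\e}>0$ is chosen so that $t_{i,\e}w_i\in\N_\e$. By minimality and Lemma \ref{nehari},
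\[
I_\e(u_\e)\le\sum_{i=1}^{k+1}\Phi_\e(w_i)\longrightarrow\sum_{i=1}^{k+1}\Phi_0(w_i)<c_0+\eta+2k\pi .\qedhere
\]
\end{proof}

The numbers $I_\e(u_{i,\e})$ are nonnegative by Lemma \ref{basic}, and their sum is $I_\e(u_\e)$. Inequality \eqref{Fest} with $K=2$ gives $\frac38\|u_{i,\e}\|^2\le I_\e(u_{i,\e})+C$. Since $\la<\la_1$, inequality \eqref{eig} with $R=1$ bounds $\mu_{k+1,\e}$ from below. Thus there is $\kappa>0$ such that, for small $\e$,
\begin{equation}\label{bounds}
0\le I_\e(u_{i,\e})\le C,\qquad\|u_\e\|\le C,\qquad\mu_{k+1,\e}\ge\kappa .
\end{equation}

\begin{lemma}\label{limit}
Every sequence $\e\to0$ has a subsequence along which $u_\e\to u$ in $C^2_{\rm loc}((0,1])$, where $u$ is a radial classical solution of \eqref{P} with $\e=0$, possibly zero. Moreover, $r_{i,\e}\to0$ and $\mu_{i,\e}\to\infty$ as $\e\to0$, for $i=1,\dots,k$.
\end{lemma}

\begin{proof}
For a radial function $w$ and $0<r<\rho\le1$, the Cauchy--Schwarz inequality gives
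\begin{equation}\label{radial}
|w(r)-w(\rho)|^2\le\log\frac\rho r\int_0^\rho w'(\tau)^2\tau\,d\tau .
\end{equation}
So $u_\e$ is uniformly bounded on compact subintervals of $(0,1]$. The same then holds for $(ru_\e')'=-rf_\e(u_\e)$, and hence for $ru_\e'$. By the Arzel\`a--Ascoli theorem and the equation, a subsequence converges in $C^2_{\rm loc}((0,1])$ to a function $u$ with
\[
(ru')'=-rf_0(u),\qquad u(1)=0,\qquad\int_0^1(u')^2r\,dr<\infty .
\]
Applying \eqref{radial} to $u$ with $\rho$ small, we get $u(r)^2=o(\log\frac1r)$ as $r\to0$, and therefore $|f_0(u)|\le Cr^{-1/2}$. Thus $ru'$ has a limit at $0$, which must vanish because the last integral is finite. It follows that $|u'|\le Cr^{1/2}$, so $u$ is a classical solution in all of $B$.

Suppose that $r_{k,\e}\to r_*>0$ along such a subsequence. Then $u(r_*)=0$. Since $\mu_{k+1,\e}\ge\kappa$, the function $u$ does not vanish identically on $[r_*,1]$. Hence $r_*<1$, and $u'(r_*)\ne0$ by uniqueness for the Cauchy problem. So $u$ changes sign, contrary to Theorem \ref{known}~$iii)$. This proves that $r_{k,\e}\to0$. Now \eqref{eig} with $R=r_{k,\e}$ gives $\mu_{i,\e}\to\infty$ for $i\le k$.
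\end{proof}

\section{Behavior of $u_\e$ near a large maximum}\label{s3}
The next result applies equally to the ball, to the annuli and to the last nodal set.

\begin{proposition}\label{key}
Let $1\le i\le k+1$, and suppose that $\mu_{i,\e}\to\infty$ along a sequence $\e\to0$. Then, along this sequence,
\begin{enumerate}
\item[$a)$] $\liminf I_\e(u_{i,\e})\ge2\pi$;
\item[$b)$] if $I_\e(u_{i,\e})\to2\pi$, then $M_{i,\e}/\de_{i,\e}\to0$ and $z_{i,\e}\to Z$ in $C^1_{\rm loc}([0,\infty))\cap C^2_{\rm loc}((0,\infty))$.
\end{enumerate}
\end{proposition}

\begin{proof}
It is enough to prove both claims along a subsequence of an arbitrary subsequence. Write $\mu,M,\de,z_\e$ for $\mu_{i,\e},M_{i,\e},\de_{i,\e},z_{i,\e}$. For $0\le s\le S_\e:=(r_{i,\e}-M)/\de$, put
\[
m_\e=\frac M\de,\qquad v(s)=|u_\e(M+\de s)|=\mu+\frac{z_\e(s)}{2\mu},\qquad h_\e(s)=\frac{f_\e(v(s))}{f_\e(\mu)}\in[0,1].
\]

{\bf Step 1: compactness.} Integrating the equation from $M$, where $u_\e'=0$, we obtain
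\begin{equation}\label{ode}
-(m_\e+s)z_\e'(s)=\int_0^s(m_\e+\sigma)h_\e(\sigma)\,d\sigma,\qquad z_\e(0)=0 .
\end{equation}
Whatever the size of $m_\e$, this gives $0\le-z_\e'\le s$, and then
\begin{equation}\label{second}
z_\e''=-h_\e-\frac{z_\e'}{m_\e+s}\in[-1,1].
\end{equation}
Since $-2\mu^2=z_\e(S_\e)\ge-S_\e^2/2$, we have $S_\e\to\infty$. So, along a subsequence, $z_\e\to z$ in $C^1_{\rm loc}([0,\infty))$. Uniformly on bounded intervals we have $v/\mu\to1$ and
\[
v^2-\mu^2=z_\e+\frac{z_\e^2}{4\mu^2}\to z,\qquad|v^{1+\e}-\mu^{1+\e}|\le\mu^{\e-1}|z_\e|\to0 ,
\]
and therefore $h_\e\to e^z$.

{\bf Step 2: energy.} Fix $S>0$ and apply \eqref{Iest} with $E=\{M<|x|<M+\de S\}$. Since $\pi\de^2\mu f_\e(\mu)=\pi/2$, we get
\[
I_\e(u_{i,\e})\ge\frac\pi2\int_0^S(1-v^{-2})\frac v\mu\,h_\e\,(m_\e+s)\,ds=\Big(\frac\pi2+o(1)\Big)\int_0^S(m_\e+s)e^z\,ds .
\]
The left side is bounded by \eqref{bounds}. Hence $m_\e$ is bounded, and we may assume that $m_\e\to m\ge0$. Passing to the limit here and in \eqref{ode}, we find
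\begin{equation}\label{P1}
P(s):=\int_0^s(m+\sigma)e^z\,d\sigma=-(m+s)z'(s),\qquad\frac\pi2P(\infty)\le\liminf I_\e(u_{i,\e})<\infty .
\end{equation}

{\bf Step 3: the value of $P(\infty)$.} We have the Pohozaev identity
\[
(P-2)^2+2(m+s)^2e^z=4+2m^2 .
\]
Indeed, it holds at $s=0$, and the derivative of the left side is $2(m+s)e^z\big(P+(m+s)z'\big)=0$. The identity shows that $(m+s)^2e^z$ has a limit as $s\to\infty$. This limit is zero, because $(m+s)e^z$ is integrable. As $P(\infty)>0$, it follows that $P(\infty)=2+\sqrt{4+2m^2}$. Thus
\[
\liminf I_\e(u_{i,\e})\ge\frac\pi2\Big(2+\sqrt{4+2m^2}\Big)\ge2\pi ,
\]
which proves $a)$.

If $I_\e(u_{i,\e})\to2\pi$, then $m=0$. In that case $z$ and $Z$ are both nonpositive solutions of $-sy'=\int_0^s\sigma e^y\,d\sigma$ with $y(0)=0$. So $|z'-Z'|(s)\le\int_0^s|z-Z|$, and $z=Z$ by Gronwall's lemma. The convergence of the second derivatives for $s>0$ follows from \eqref{second}.
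\end{proof}

\section{Behavior of $u_\e$ in the last nodal set}\label{s4}
\begin{proposition}\label{outer}
Take a subsequence as in Lemma \ref{limit} and set $u_0=(-1)^ku$. Then $u_0>0$ in $B$, and
\[
\|u_{k+1,\e}\|\to\|u_0\|,\qquad I_\e(u_{k+1,\e})\to I_0(u_0).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{limit} and Proposition \ref{key}~$a)$, $\liminf I_\e(u_{i,\e})\ge2\pi$ for $i\le k$. Lemma \ref{upper} then gives
\[
\limsup I_\e(u_{k+1,\e})\le c_0<2\pi .
\]
By Proposition \ref{key}~$a)$ again, no subsequence of $\mu_{k+1,\e}$ tends to infinity. So the functions $|u_{k+1,\e}|$ are uniformly bounded. Since $r_{k,\e}\to0$, they converge to $u_0$ pointwise in $B\setminus\{0\}$, and in particular $u_0\ge0$. Integrating the equation twice from $M_{k+1,\e}$, we have
\begin{equation}\label{green}
\kappa\le\mu_{k+1,\e}=\int_{M_{k+1,\e}}^1f_\e(|u_{k+1,\e}|)\,r\log\frac1r\,dr .
\end{equation}
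Dominated convergence shows that $u_0\not\equiv0$, so $u_0>0$ by the maximum principle. It also gives
\[
\|u_{k+1,\e}\|^2=\int_Bu_{k+1,\e}f_\e(u_{k+1,\e})\to\int_Bu_0f_0(u_0)=\|u_0\|^2
\]
and $\int_BF_\e(u_{k+1,\e})\to\int_BF_0(u_0)$.
\end{proof}

\section{Proof of the main theorems}\label{s5}
\begin{proof}[Proof of Theorem \ref{global}]
Lemma \ref{limit} gives $r_{i,\e}\to0$ and, along a subsequence of any given sequence, the $C^2_{\rm loc}$ convergence in \eqref{g2}. By Proposition \ref{outer} we have $u_0\in\N_0$. Therefore
\[
\liminf I_\e(u_{i,\e})\ge2\pi\quad(i\le k),\qquad\lim I_\e(u_{k+1,\e})=I_0(u_0)\ge c_0 .
\]
By Lemma \ref{upper}, the sum of these $k+1$ energies has upper limit at most $c_0+2k\pi$. Hence $I_0(u_0)=c_0$, and
\begin{equation}\label{each}
I_\e(u_{i,\e})\to2\pi\quad(i\le k),\qquad I_\e(u_{k+1,\e})\to c_0 .
\end{equation}
These limits do not depend on the subsequence. So they hold for the whole family, which proves \eqref{g1}.

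For $i\le k$, inequality \eqref{Fest} with $R=r_{i,\e}\to0$ gives $\limsup\int_BF_\e(u_{i,\e})\le C/K^2$ for every $K>0$. Thus $\int_BF_\e(u_{i,\e})\to0$, and $\|u_{i,\e}\|^2\to4\pi$ by \eqref{each}. Together with Proposition \ref{outer}, this completes the proof of \eqref{g2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Lemma \ref{limit} gives $\mu_{i,\e}\to\infty$, so $\de_{i,\e}\to0$ by \eqref{scale}. The remaining assertions follow from \eqref{each} and Proposition \ref{key}~$b)$.
\end{proof}

We close with a standard envelope argument, which is not needed for the proofs above.

\begin{remark}\label{unique}
The least energy solution is unique for all but countably many $\la\in(0,\la_1)$. To see this, write $I_0(w)=\frac12\|w\|^2-\la G(w)$, where $G$ does not depend on $\la$. Suppose that $U\ne V$ are least energy solutions for $\la=\la_*$. Then $U'(1)\neq V'(1)$, and both numbers are negative. By the Pohozaev identity $\pi U'(1)^2=2\la_*G(U)$ and its analogue for $V$, we may assume that $G(U)<q<G(V)$ for some rational $q$.

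As functions of $\la$, both $\Phi_0(U)$ and $\Phi_0(V)$ lie above $c_0(\la)$ and touch it at $\la_*$. By the implicit function theorem they are differentiable there, with derivatives $-G(U)$ and $-G(V)$. Hence $\la_*$ is a strict local maximum point of $c_0(\la)+q\la$. For each rational $q$ there are at most countably many such points.
\end{remark}

\appendix
\section{Two elementary facts}\label{app}
\begin{lemma}\label{basic}
Let $w\in\N_\e$ be bounded and vanish outside $B_R$, where $R\le1$. Then $I_\e(w)\ge0$. Moreover, for every measurable $E\subset\{w\ne0\}$ and every $K>0$,
\begin{align}
I_\e(w)&\ge\frac12\int_E(1-w^{-2})\,wf_\e(w),\label{Iest}\\
\int_BF_\e(w)&\le\pi R^2F_\e(K)+\frac{\|w\|^2}{2K^2},\label{Fest}\\
\la e^{g_\e(\|w\|_\infty)}&\ge\la_1R^{-2}.\label{eig}
\end{align}
\end{lemma}

\begin{proof}
In the integral defining $F_\e(s)$, we can bound either $e^{g_\e(t)}$ or only $e^{|t|^{1+\e}}$ by its value at $t=s$. This gives
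\[
0\le F_\e(s)\le\tfrac12\min\{1,s^{-2}\}\,sf_\e(s)\qquad(s\ne0).
\]
Hence the integrand in $I_\e(w)=\int_B\big(\frac12wf_\e(w)-F_\e(w)\big)$ is nonnegative, and \eqref{Iest} follows. For \eqref{Fest}, split $B_R$ into $\{|w|\le K\}$ and $\{|w|>K\}$. Finally, Poincar\'e's inequality in $B_R$ gives
\[
\la_1R^{-2}\int_Bw^2\le\|w\|^2=\la\int_Bw^2e^{g_\e(w)}\le\la e^{g_\e(\|w\|_\infty)}\int_Bw^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{nehari}
Let $w\in H^1_0(B)$ be bounded, nonzero and radial. There is exactly one $t>0$ with $tw\in\N_\e$. If $\e_n\ge0$, $\e_n\to0$, and the radial functions $w_n$ are uniformly bounded and converge to $w$ in $H^1_0(B)$, then $\Phi_{\e_n}(w_n)\to\Phi_0(w)$.
\end{lemma}

\begin{proof}
The condition $tw\in\N_\e$ says that $t$ is a zero of
\[
\psi_{\e,w}(t)=\la\int_Bw^2e^{g_\e(tw)}-\|w\|^2 .
\]
This function is continuous and strictly increasing on $[0,\infty)$, and it tends to $+\infty$. It is negative at $0$ because $\la<\la_1$, so it has exactly one zero. By dominated convergence, $\psi_{\e_n,w_n}\to\psi_{0,w}$ pointwise. Hence the zeros converge, and by dominated convergence so do the energies.
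\end{proof}

\end{document}
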